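\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dT}{d_{\mathsf T}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\rk}{\operatorname{rk}}

\title{Extremal density for subdivisions of sparse separable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a $t$-vertex graph of bounded degeneracy which can be broken into components of order $o(t)$ by deleting $o(t)$ edges. We determine, up to $o(t)$, the average degree forcing a subdivision of $H$: complete multipartite graphs are asymptotically extremal. This extends a theorem of Haslegrave, Kim and Liu, who treated bipartite $H$ of bounded degree. For $H$ of maximum degree $o(t)$, we deduce that a subdivision of $H$ is forced by average degree
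\begin{itemize}
\item $(3/2+o(1))t$ if $H$ is planar or has bounded genus, which answers a question of the same authors;
\item $(1+o(1))t$ if $H$ is bipartite and excludes a fixed minor;
\item $(1/4+o_k(1))kt$ if $H$ is $k$-degenerate and can be broken up as above.
\end{itemize}
All three constants are optimal.
\end{abstract}

\section{Introduction}

How dense must a graph be before it contains a given graph $H$ in topological form? An \emph{$H$-subdivision} arises from $H$ by replacing its edges with internally disjoint paths. Write $d(G)$ for the average degree of $G$. Mader~\cite{Mader67} proved that
\[\dT(H):=\inf\{c:\ \text{every $G$ with $d(G)\ge c$ contains an $H$-subdivision}\}\]
is finite. Bollob\'as and Thomason~\cite{BT98} and, independently, Koml\'os and Szemer\'edi~\cite{KS96} showed that $\dT(K_t)=O(t^2)$, and the linkage theorem of~\cite{BT96} gives $\dT(H)=O(|H|+e(H))$ for all $H$. For sparse $H$ the order of magnitude is therefore $|H|$, and the problem is to find the leading constant.

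Prompted by questions of Reed and Wood~\cite{RW16} on minors, Haslegrave, Kim and Liu~\cite{HKL} found this constant for one natural class. Call $H$ \emph{$\alpha$-separable} if deleting some $\alpha|H|$ or fewer vertices leaves components of order at most $\alpha|H|$. Their main theorem says that $\dT(H)=(1+o(1))|H|$ when $H$ is $o(1)$-separable, bipartite and of bounded maximum degree. By splitting vertices they deduced, for example, that average degree $(3/2+o(1))t$ forces every $t$-vertex planar graph as a minor. Splitting is not available for subdivisions. For bounded-degree planar graphs they placed the constant between $3/2$ and $2$, and asked for its value.

The theory for minors was taken much further by Hendrey, Norin and Wood~\cite{HNW}. They studied graphs with strongly sublinear separators through a fractional packing problem, and obtained tight asymptotics in many cases, including all planar graphs. Such results transfer to subdivisions when $\Delta(H)\le3$, but not in general. For subdivisions, Kim, Liu, Tang, Wang, Yang and Yang~\cite{KLTWYY} gave conditions under which $\dT(H)=o(e(H))$, but these do not identify the constant.

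\subsection{Main result}

We remove the assumption that $H$ is bipartite, and allow maximum degree up to $o(|H|)$. The answer is governed by the simplest family of obstructions. Let
\[\mu(H):=\sup\{d(G):\ \text{$G$ is complete multipartite and has no $H$-subdivision}\}.\]
Complete graphs count as complete multipartite. Clearly $\dT(H)\ge\mu(H)$.

\begin{defin}
A spanning subgraph $H_0$ of $H$ is an \emph{$\alpha$-fragmentation} if it omits at most $\alpha|H|$ edges of $H$ and each of its components has at most $\alpha|H|$ vertices. If one exists, $H$ is \emph{$\alpha$-edge-separable}. In that case $|H|\ge1/\alpha$ and $\Delta(H)\le2\alpha|H|$.
\end{defin}

\begin{theorem}\label{thm:main}
For all $\eps>0$ and $k\in\mathbb N$ there is $\alpha>0$ such that every $k$-degenerate $\alpha$-edge-separable graph $H$ satisfies
\[\mu(H)\le\dT(H)\le\mu(H)+\eps|H|.\]
\end{theorem}

An $\alpha$-separable graph of maximum degree $\Delta\ge1$ is $\Delta$-degenerate and $\alpha\Delta$-edge-separable. So Theorem~\ref{thm:main} covers all bounded-degree separable graphs. We shall see that $\mu(H)=|H|-2$ for bipartite $H$, which recovers the main theorem of~\cite{HKL}.

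The theorem also applies to graphs of maximum degree $o(|H|)$ in any nontrivial minor-closed family. Such families have bounded degeneracy. Moreover, Joret, Lochet and Seweryn~\cite{JLS} proved that a $t$-vertex $K_h$-minor-free graph of maximum degree $\Delta$ has $O_h(\sqrt{\Delta t})$ edges whose deletion leaves components of order at most $t/2$. Applying this to components of order above $\alpha t$, a number of times bounded in terms of $\alpha$, gives an $\alpha$-fragmentation when $t$ is large and $\Delta/t$ is small.

The hypotheses are all needed. In Section~\ref{sec:rmk} we show that the theorem fails if edge-separability is dropped or is weakened to separability, and if bounded degeneracy is weakened to bounded average degree.

Our main application settles the planar problem from~\cite{HKL}.

\begin{theorem}\label{thm:planar}
For all $\eps>0$ and $g\ge0$ there is $\eta>0$ such that every graph of average degree at least $(3/2+\eps)t$ contains a subdivision of every $t$-vertex graph with Euler genus at most $g$ and maximum degree at most $\eta t$. The constant $3/2$ is best possible.
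\end{theorem}

One step of the proof needs neither separability nor degeneracy. It shows that only dense host graphs matter.

\begin{theorem}\label{thm:reduction}
For all $\eps>0$ and $C\ge1$ there are $\eta,K>0$ such that the following holds for $d\ge K$. Every graph of average degree at least $d$ contains either
\begin{itemize}
\item a subgraph with at most $Kd$ vertices and average degree at least $(1-\eps)d$, or
\item a subdivision of every graph $H$ with $|H|+e(H)\le Cd$ and $\Delta(H)\le\eta d$.
\end{itemize}
\end{theorem}

Statements of this type appear in~\cite{HKL} for bipartite $H$ of bounded degree, and in work of Im, Kim, Kim and Liu~\cite{IKKL} for cliques, with a constant-factor loss in density.

\medskip
\noindent\textbf{Organisation.} Section~\ref{sec:app} states a fractional form of Theorem~\ref{thm:main} and derives the applications. Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:outline} outlines the proof. Dense hosts are treated in Section~\ref{sec:dense} and Theorem~\ref{thm:reduction} is proved in Section~\ref{sec:sparse}. Section~\ref{sec:rmk} contains examples and open problems.

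\section{Applications}\label{sec:app}

\subsection{A fractional form}

For $z\in\R_{\ge0}^q$ write $z_{>i}=\sum_{j>i}z_j$ and
\[d(z)=\frac1{z_{>0}}\sum_{i\ne j}z_iz_j=z_{>0}-\frac1{z_{>0}}\sum_iz_i^2,\]
with $d(0)=0$. For integral $z$, this is the average degree of the complete multipartite graph with part sizes $z_i$. Note that $d(z)\le z_{>0}$, that $d(z)\le2(z_{>0}-z_i)$ for each $i$, and that
\begin{equation}\label{eq:lip}
\text{lowering the coordinates of $z$ by $m$ in total lowers $d(z)$ by at most $2m$.}
\end{equation}

A \emph{$q$-template} for $H$ is a proper colouring $f\colon V(H')\to[q]$, where $H'$ is obtained from $H$ by subdividing each edge at most once. Its \emph{load} is the vector $\ell(f)=(|f^{-1}(i)|)_{i\in[q]}$. Let $\mu^*(H)$ be the least $d\ge0$ with the following property: for all $q$ and all $z,w\in\R^q_{\ge0}$ with $d(z)>d$, some $q$-template satisfies $w\cdot\ell(f)\le w\cdot z$. This parameter plays the role of the fractional extremal function in~\cite{HNW}. We prove Theorem~\ref{thm:main} in the following form.

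\begin{theorem}\label{thm:frac}
For all $\eps>0$ and $k\in\mathbb N$ there is $\alpha>0$ such that if $H$ is $k$-degenerate and $H_0$ is an $\alpha$-fragmentation of $H$, then $\dT(H)\le\mu^*(H_0)+\eps|H|$.
\end{theorem}

\begin{lemma}\label{lem:tails}
Let $H$ be a graph with $|H|\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If for every $z$ with $d(z)>d$ there is a random template $f$ with $\E\,\ell(f)_{>i}\le z_{>i}$ for all $i\ge0$, then $\mu^*(H)\le d$.
\item $\mu^*(H)\le2(|H|+e(H))$ and $\mu^*(H)\le\mu(H)+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), reorder the coordinates so that $w_1\le\dots\le w_q$, and put $w_0=0$. Then $w\cdot y=\sum_{i=0}^{q-1}(w_{i+1}-w_i)y_{>i}$ for every $y$, so $\E\,w\cdot\ell(f)\le w\cdot z$.

The first bound in (ii) follows from (i) and $d(z)\le2z_{>1}$, by $2$-colouring the graph in which every edge is subdivided. For the second, suppose $d(z)>\mu(H)+4$. Put $Z=z_{>0}$ and define an integral vector $z'\ge0$ by $z'_{>i}=\lfloor z_{>i}\rfloor$. As $z'_i\le z_i+1$, we have $\sum(z_i')^2\le\sum z'_i(z_i+1)\le\sum z_i^2+2Z$. Hence
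\[Z\,d(z')\ge(Z-1)^2-\sum z_i^2-2Z\ge Z(d(z)-4),\]
and the complete multipartite graph with part sizes $z'$ contains an $H$-subdivision. Shorten each of its paths to a single edge if the ends lie in different parts, and otherwise keep only its first internal vertex. This gives a template with load at most $z'$, and (i) applies.
\end{proof}

Since $\mu(H_0)\le\mu(H)$ and $|H|\ge1/\alpha$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:frac} and Lemma~\ref{lem:tails}(ii).

\subsection{Bipartite graphs}

\begin{lemma}\label{lem:bip}
If $H$ is bipartite with $t\ge2$ vertices, then $\mu(H)=t-2$.
\end{lemma}

\begin{proof}
The graph $K_{t-1}$ gives the lower bound. Let $H\subseteq K_{a,b}$ with $a+b=t$ and $a,b\ge1$. Let $G$ be complete multipartite with $n\ge t$ vertices, part sizes $z_1\le\dots\le z_q$ and no copy of $K_{a,b}$. Put $g=n-t+2$. None of the $g-1$ integers in $[a,n-b]$ is a sum of part sizes. If $z_{j+1}\le z_1+\dots+z_j+g-1$ held for all $0\le j<q$, then by induction consecutive subset sums would differ by at most $g-1$, a contradiction. So $z_{j+1}\ge x+g$ for some $j$, where $x=z_1+\dots+z_j$. Then $\sum z_i^2\ge(x+g)(n-x)\ge gn$, and $d(G)\le n-g=t-2$.
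\end{proof}

\begin{cor}
If $H$ is bipartite, $o(1)$-edge-separable and of bounded degeneracy, then $\dT(H)=(1+o(1))|H|$. In particular, this holds for bipartite graphs of maximum degree $o(|H|)$ in any nontrivial minor-closed family.
\end{cor}

\subsection{Planar graphs}

\begin{problem}[{\cite[Section 8.1]{HKL}}]
Determine the least $c$ for which average degree $(c+o(1))t$ forces a subdivision of each $t$-vertex planar graph of bounded degree.
\end{problem}

\begin{lemma}\label{lem:four}
If $H$ is $4$-colourable, with $t$ vertices and at most $3t$ edges, then $\mu^*(H)\le3t/2$.
\end{lemma}

\begin{proof}
Permute the classes of a proper $4$-colouring uniformly at random, and merge them into colours $1,2,3$. Subdivide each edge that becomes monochromatic. The new vertex gets colour $2$ if the edge has colour $1$, and colour $1$ otherwise. Giving $(1,3,0)$, $(2,2,0)$ or $(1,2,1)$ classes to the three colours produces random templates for which $\E(\ell_{>0},\ell_{>1},\ell_{>2})/t$ is at most
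\[A=(\tfrac52,\tfrac34,0),\qquad B=(2,1,0),\qquad C=(\tfrac32,\tfrac34,\tfrac14),\]
respectively. Let $d(z)>3t/2$ and $n_i=z_{>i}/t$. By Lemma~\ref{lem:tails}(i) it suffices to find a convex combination of $A,B,C$ that is at most $(n_0,n_1,n_2)$. The bounds $\sum z_i^2\ge z_1^2$ and $\sum z_i^2\ge(z_1+z_2)^2/2$ give
\[\frac32<2n_1-\frac{n_1^2}{n_0}\qquad\text{and}\qquad\frac32<n_0-\frac{(n_0-n_2)^2}{2n_0}.\]

Suppose $n_1\le1$. Then $n_1>3/4$, and $n_0>n_1^2/(2n_1-3/2)\ge4-2n_1$, where the last inequality is equivalent to $(1-n_1)(6-5n_1)\ge0$. Take $\lambda A+(1-\lambda)B=(4-2n_1,n_1,0)$ with $\lambda=4(1-n_1)$.

Suppose $n_1>1$. If $n_0\ge2$, take $B$. Otherwise $3/2<n_0<2$. In this case $n_2\ge2-n_0$, since $n_2<2-n_0$ would give $3/2<4-n_0-2/n_0\le4-2\sqrt2$. Take $\lambda C+(1-\lambda)B$ with $\lambda=2(2-n_0)$, which is at most $(n_0,1,2-n_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
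We may assume that $H$ has an edge, so $t\ge1/\eta$. The graph $H$ is $k$-degenerate for some $k=k(g)$. Let $\alpha$ be given by Theorem~\ref{thm:frac} for $\eps/2$ and $k$. For small $\eta$, the graph $H$ has an $\alpha/(1+gk)$-fragmentation. Euler genus is additive over components, so at most $g$ of its components are non-planar. Deleting their edges leaves a planar $\alpha$-fragmentation $H_0$. The four-colour theorem and Lemma~\ref{lem:four} give $\mu^*(H_0)\le3t/2$, and Theorem~\ref{thm:frac} applies.

The lower bound is from~\cite{HKL}: the graph $K_{3s-1,n}$ has no subdivision of $s$ disjoint copies of $K_4$, and its average degree tends to $6s-2$ as $n\to\infty$.
\end{proof}

\subsection{Degenerate graphs}

Haslegrave, Kim and Liu also asked about $\dT(H)$ for $k$-degenerate $H$. We answer this asymptotically in $k$ for edge-separable graphs. For minors the analogous constant is at most $2$ throughout any nontrivial minor-closed family~\cite{HKL}, whereas here it is linear in $k$.

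\begin{cor}
Fix $k$ and let $\alpha$ be sufficiently small. Every $k$-degenerate $\alpha$-edge-separable graph $H$ on $t$ vertices has $\dT(H)\le e(H)/4+7t\le(k/4+7)t$. For all large $t$, some such graph has $\dT(H)\ge(k/4-O(\sqrt k))t$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:frac}, the upper bound follows if $\mu^*(H)\le e/4+6t$ for all graphs with $t$ vertices and $e$ edges. Let $d(z)>e/4+6t$, so that $z_{>1}>e/8+3t$. Colour the vertices independently with probabilities $\pi_i$, and subdivide monochromatic edges as in Lemma~\ref{lem:four}. Then
\[\E\ell_{>0}=t+e\sum\pi_i^2,\qquad\E\ell_{>1}\le t+e\pi_1^2,\qquad\E\ell_{>i}\le t\quad(i\ge2).\]
We verify Lemma~\ref{lem:tails}(i). If $z_{>3}\ge t$, take $\pi$ uniform on $[4]$. If $z_{>3}<t\le z_{>2}$, then \eqref{eq:lip} gives $d(z)\le\frac23z_{>0}+2t$. Hence $z_{>0}\ge t+e/3$, and we take $\pi$ uniform on $[3]$. If $z_{>2}<t$, then $a=z_1-t$ and $b=z_2-t$ are positive, and $2ab/(a+b)\ge e/4$ by~\eqref{eq:lip}. So $(\sqrt a+\sqrt b)^2\ge8ab/(a+b)\ge e$. Take $(\pi_1,\pi_2)=(\sqrt b,\sqrt a)/(\sqrt a+\sqrt b)$, for which $e\pi_1^2\le b$ and $e\pi_2^2\le a$.

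For the lower bound let $s=\lfloor\sqrt{2k}\rfloor$, and choose $s$ integers whose positive differences are distinct. Join $i,j\in[t]$ when $|i-j|$ is one of these $\binom s2$ differences. This graph is $k$-degenerate, is $\alpha$-edge-separable for large $t$, and contains $t-O_k(1)$ edge-disjoint copies of $K_s$. A bipartite subdivision must subdivide at least $s^2/4-s/2$ edges in each copy. So balanced complete bipartite hosts give $\dT(H)\ge(s^2/8-s/4)t-O_k(1)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We write $a\ll b$ when $a$ is sufficiently small in terms of $b$, choosing the constants of a hierarchy from right to left. For a vertex set $A$, let $N(A)$ be its external neighbourhood, $N[A]=A\cup N(A)$, and $e(A)$ the number of edges inside $A$. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$.

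\subsection{Tools}

\begin{theorem}\label{thm:tools}
The following hold for all $p\in\mathbb N$.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Mader~\cite{Mader72})} A graph of average degree at least $4p$ has a $p$-connected subgraph.
\item \textup{(Thomas and Wollan~\cite{TW})} In a $10p$-connected graph, any $p$ or fewer disjoint pairs of vertices can be joined by disjoint paths.
\item \textup{(Alon, Seymour and Thomas~\cite{AST})} An $n$-vertex graph with no $K_p$ minor has a set of at most $p^{3/2}\sqrt n$ vertices whose deletion leaves components of order at most $n/2$.
\end{enumerate}
\end{theorem}

We need only the following standard consequence of Szemer\'edi's regularity lemma (see~\cite{KSim}). The edges of $R$ are the $\xi$-regular pairs of density at least $\tau$.

\begin{lemma}\label{lem:reg}
Let $1/n\ll1/m_0\ll\xi\ll\tau<1$. Every $n$-vertex graph $G$ has disjoint vertex sets $V_1,\dots,V_m$ of a common size $N\ge n/(2m_0)$, where $m\le m_0$, and a graph $R$ on $[m]$ with $d(R)N\ge d(G)-2\tau n$, such that:
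\begin{enumerate}[label=\textup{(R)}]
\item\label{R} if $ij\in E(R)$ and $S\subseteq V_j$ has $|S|\ge\xi N$, then all but at most $\xi N$ vertices of $V_i$ have at least $\tau|S|/2$ neighbours in $S$.
\end{enumerate}
\end{lemma}

\subsection{Expanders}

We use a variant of the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS96}. Given $0<\eps\le1/2$ and $d>0$, let
\[\rho(s)=\frac{\eps}{300}\min\{1,(d/s)^{1/40}\}.\]
Then $\rho(s)$ is non-increasing and $s\rho(s)$ is increasing. An $n$-vertex graph is an \emph{$(\eps,d)$-expander} if it has the following two properties.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} Every nonempty set $A$ with $|A|\le2n/3$ has $|N(A)|\ge s\rho(s)$, where $s=|N[A]|$.
\item\label{A2} Let $s\le3n/4$ be a positive integer, $0<\beta\le\rho(s)/4$ and $|Y|\le\beta s$. Then all but fewer than $s$ vertices lie outside $Y$ and have at least $\beta d/2$ neighbours outside $Y$.
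\end{enumerate}

\begin{lemma}\label{lem:exp}
Every graph of average degree at least $d$ has a subgraph $G$ with $d(G)\ge(1-\eps)d$ such that $|G|<2d$ or $G$ is an $(\eps,d)$-expander.
\end{lemma}

\begin{proof}
Choose a subgraph $G$ maximising $d(G)(1+300\rho(|G|))$, and put $D=d(G)$ and $n=|G|$. Then $D\ge d/(1+\eps)\ge(1-\eps)d\ge d/2$. No subgraph of $G$ has average degree above $D$, so every vertex set $A$ meets at least $D|A|/2$ edges. Assume $n\ge2d$. If $|S|=s\le3n/4$, then $\rho(n)\le(3/4)^{1/40}\rho(s)$, and maximality gives
\begin{equation}\label{eq:sparse}
2e(S)\le\frac{1+300\rho(n)}{1+300\rho(s)}Ds\le(1-\rho(s))Ds.
\end{equation}

For \ref{A1}, put $S=N[A]$ and $s=|S|$. If $s>3n/4$ then $|N(A)|\ge n/12\ge s\rho(s)$. Otherwise $D|A|\le2e(S)$, and \eqref{eq:sparse} gives $s-|A|\ge s\rho(s)$.

If \ref{A2} fails, there is a set $S\supseteq Y$ of size $s$ such that each vertex of $A=S\setminus Y$ has fewer than $\beta D$ neighbours outside $Y$. Then $2e(S)\ge(1-2\beta)D|A|\ge(1-3\beta)Ds$, contrary to~\eqref{eq:sparse}.
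\end{proof}

\section{Outline of the proofs}\label{sec:outline}

Theorem~\ref{thm:reduction} leaves only dense hosts, which are handled by the next lemma.

\begin{lemma}\label{lem:dense}
Let $\alpha\ll\eps,1/k,1/K$. Let $H$ be a $k$-degenerate $t$-vertex graph with an $\alpha$-fragmentation $H_0$. Every graph $G$ with $|G|\le Kt$ and $d(G)\ge\mu^*(H_0)+\eps t$ contains an $H$-subdivision.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Assume $\eps\le1$, and put $t=|H|$ and $d=\mu^*(H_0)+\eps t$. Lemma~\ref{lem:tails}(ii) gives $\eps t\le d\le(2k+3)t$. Apply Theorem~\ref{thm:reduction} with $\eps/(4k+6)$ in place of $\eps$ and $C=(k+1)/\eps$. For small $\alpha$ we have $d\ge\eps/\alpha\ge K$ and $\Delta(H)\le2\alpha t\le\eta d$. So a graph of average degree at least $d$ contains an $H$-subdivision, or a subgraph on at most $K(2k+3)t$ vertices with average degree at least $\mu^*(H_0)+\eps t/2$. In the second case Lemma~\ref{lem:dense} finishes the proof.
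\end{proof}

\subsection{Dense hosts}
As in~\cite{HKL}, we distribute the pieces of $H$ at random over a reduced graph $R$. Instead of seeking a particular structure in $R$, we use linear programming duality. An obstruction to the distribution is a weighting of $V(R)$, and the symmetrisation of Motzkin and Straus~\cite{MS} moves any such obstruction onto a clique. This is why complete multipartite graphs are extremal. The pieces are then embedded by a random greedy procedure which may miss a few edges. Each missed edge is replaced by a short path, so no blow-up lemma and no bound on the degrees are needed.

\subsection{Large expanders}
An expander on many more than $d$ vertices has a minor $M$ of connectivity much larger than $d$. The separations between vertex sets and $M$ define a matroid whose independent sets can be linked in any pattern. It therefore suffices to find disjoint stars, one for each vertex of $H$, with independent union. Sets of small rank are small, and this lets us choose the stars greedily.

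\section{Subdivisions in dense graphs}\label{sec:dense}

We prove Lemma~\ref{lem:dense}. Assume $k\ge2$ and choose constants
\[\alpha\ll1/m_0\ll\xi\ll\zeta\ll\tau\ll\gamma\ll1/r\ll\eps,1/k,1/K,\]
with $r$ an integer. Put $n=|G|$, so that $\eps t\le n\le Kt$ and $t\ge1/\alpha$. Apply Lemma~\ref{lem:reg}. Deleting at most a $1/r$ fraction of the edges makes $R$ $r$-colourable. Do so, and then replace $R$ by a component of largest average degree. Now $R$ is connected, its cliques have at most $r$ vertices, and $N_0=(1-3\gamma)N$ satisfies
\begin{equation}\label{eq:R}
d(R)N_0\ge d(G)-(2\tau+1/r+3\gamma)n\ge\mu^*(H_0)+\eps t/2.
\end{equation}

\subsection{Templates on cliques}

A \emph{placement} is a pair $(Q,f)$, where $Q$ is a clique of $R$ with $|Q|\ge2$ and $f$ is a template for $H_0$ with colours in $Q$. Its \emph{padded load} $\hat\ell\in\R^{V(R)}$ is given by $\hat\ell_i=|f^{-1}(i)|+\gamma t$ for $i\in Q$, and $\hat\ell_i=0$ otherwise. The padding will pay for the missed edges.

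\begin{claim}\label{cl:random}
There is a random placement with $\E\hat\ell_i\le N_0$ for every $i\in V(R)$.
\end{claim}

\begin{poc}
Let $z^0$ be the vector with all coordinates $N_0$. There are finitely many placements. If the claim fails, the separating hyperplane theorem gives $w\ge0$ with $w\cdot\hat\ell>w\cdot z^0$ for all of them. After a small perturbation, all coordinates of $w$ are positive. Consider
\[\Phi(z)=2\sum_{ij\in E(R)}z_iz_j-\frac{d(R)N_0}{w\cdot z^0}\,(w\cdot z)\sum_iz_i.\]
We have $\Phi(z^0)=0$. Among nonzero $z\ge0$ with $\Phi(z)\ge0$, choose one of minimal support. If $i$ and $j$ are distinct non-adjacent vertices of the support, then $\Phi$ is affine along the line that transfers mass between $i$ and $j$. We could then empty one of them without decreasing $\Phi$. Hence the support is a clique.

Rescale $z$ so that $w\cdot z=w\cdot z^0$. Then $\Phi(z)\ge0$ says that $d(z)\ge d(R)N_0$. Let $Q=\{i:z_i>\gamma t\}$ and $z'=(z_i-\gamma t)_{i\in Q}$. By \eqref{eq:lip} and \eqref{eq:R},
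\[d(z')\ge d(R)N_0-2r\gamma t>\mu^*(H_0).\]
So $|Q|\ge2$, and some template $f$ with colours in $Q$ has $w\cdot\ell(f)\le w\cdot z'$. The placement $(Q,f)$ has $w\cdot\hat\ell\le w\cdot z=w\cdot z^0$, a contradiction.
\end{poc}

For each component $F$ of $H_0$, independently sample this random placement and restrict it to $F$. We obtain a clique $Q_F$, a subdivision $F'$ of $F$ with $|F'|\le(k+1)|F|$, and a proper colouring $f_F\colon V(F')\to Q_F$. For each $i$, the random variable
\[\sum_{F:\,i\in Q_F}\bigl(|f_F^{-1}(i)|+\gamma|F|\bigr)\]
has mean at most $N_0$ and variance at most $(k+2)^2\sum_F|F|^2\le(k+2)^2\alpha t^2$. Since $N\ge\eps t/(2m_0)$, Chebyshev's inequality and a union bound give an outcome in which, for every $i$,
\begin{equation}\label{eq:loads}
\sum_F|f_F^{-1}(i)|\le(1-2\gamma)N\qquad\text{and}\qquad\sum_{F:\,i\in Q_F}|F|\le N/\gamma.
\end{equation}

\subsection{Embedding most edges}

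Reserve a set $U_i\subseteq V_i$ of size $\lfloor\gamma N\rfloor$ for each $i$. We map the graphs $F'$ injectively and disjointly into $G$, one after another, sending colour $i$ into $V_i\setminus U_i$.

At the turn of $F$, for $i\in Q_F$ let $A_i$ consist of the unused vertices of $V_i\setminus U_i$ that have at least $\tau|U_j|/2$ neighbours in $U_j$ for every $j\in Q_F\setminus\{i\}$. By \eqref{eq:loads} and \ref{R}, $|A_i|\ge\gamma N-r\xi N\ge\gamma N/2$. These sets stay fixed while we embed $F'$.

\begin{claim}
There is an injective map on $V(F')$, sending each colour $i$ into $A_i$, under which all but at most $\zeta|F|$ edges of $F'$ become edges of $G$.
\end{claim}

\begin{poc}
Order $V(F')$ so that each vertex has at most $k$ earlier neighbours, with the subdividing vertices last. We map the vertices in this order. Suppose $v$ has colour $i$, and let $C_v$ be the set of vertices of $A_i$ adjacent to the images of all earlier neighbours of $v$. If $|C_v|<(\tau/2)^k|A_i|$, say that $v$ \emph{fails} and redefine $C_v=A_i$. Map $v$ to a uniformly random unused vertex of $C_v$. As $|F'|\le(k+1)\alpha t$, there are always at least $\theta N$ choices, where $\theta=\gamma(\tau/2)^k/4$.

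Let $v$ have $j\le k$ earlier neighbours. Any given $j$-tuple is their image with probability at most $(\theta N)^{-j}$. Their colours are all adjacent to $i$ in $R$. Applying \ref{R} to one coordinate at a time shows that at most $j\xi N^j$ tuples make $v$ fail. So $v$ fails with probability at most $k\xi\theta^{-k}$. An edge can be missed only if its later end fails. The expected number of missed edges is therefore at most $k^2\xi\theta^{-k}|F'|\le\zeta|F|$.
\end{poc}

\subsection{Restoring the remaining edges}

Identify the vertices of each $F'$ with their images. It remains to join the ends of the missed edges, and of the edges in $E(H)\setminus E(H_0)$, by internally disjoint paths through the reserved sets.

To each such edge $uv$ we assign a walk $i_0,\dots,i_h$ in $R$ with $h\ge1$, such that $u$ has at least $\tau|U_{i_0}|/2$ neighbours in $U_{i_0}$, and $v$ has at least $\tau|U_{i_h}|/2$ neighbours in $U_{i_h}$. For a missed edge of $F'$, take $h=1$, $i_0=f_F(v)$ and $i_1=f_F(u)$. For an edge outside $H_0$, suitable $i_0$ and $i_h$ exist because all the cliques $Q_F$ have at least two vertices. As $R$ is connected, we can take $h\le m_0$.

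We route the edges one at a time, using at most one reserved vertex for each term of the walk. By \eqref{eq:loads}, the total number of vertices taken from any $U_i$ is at most
\[\zeta N/\gamma+(m_0+1)\alpha t\le\tau|U_i|/4.\]
When $uv$ is routed, let $S_0$ be the set of unused neighbours of $u$ in $U_{i_0}$. For $a\in[h]$, let $S_a$ be the set of unused vertices of $U_{i_a}$ with a neighbour in $S_{a-1}$. We have $|S_0|>\xi N$. By \ref{R} and induction, each later $S_a$ contains all but at most $\xi N$ unused vertices of $U_{i_a}$. Since $v$ has more than $\xi N$ unused neighbours in $U_{i_h}$, one of them lies in $S_h$. This gives a walk from $u$ to $v$ through unused reserved vertices, and it contains the required path. Lemma~\ref{lem:dense} follows.\qed

\section{Subdivisions in large expanders}\label{sec:sparse}

\subsection{A dense minor}

Wang and Yang~\cite{WY} recently proved a sharp theorem on dense minors in graphs without small dense subgraphs, which could replace the next lemma. We give a direct proof of the weak statement we need. The use of connected hitting sets goes back to~\cite{AST}; see also Krivelevich and Nenadov~\cite{KN}.

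\begin{lemma}\label{lem:minor}
Let $1/K\ll\eps,1/C\le1$ and $d\ge K$. Every $(\eps,d)$-expander $G$ with $n\ge Kd$ vertices has a minor of average degree at least $Cd$.
\end{lemma}

\begin{proof}
Put $x=n/d$, $\lambda=1/\rho(n)$ and $q=\lceil4Cd\rceil$. Since $x\ge K$, the number $\lambda=300x^{1/40}/\eps$ is large in terms of $C$, and $\lambda^{12}\le x^{1/3}$. By \ref{A1},
\begin{equation}\label{eq:expand}
|N(A)|\ge|A|/\lambda\qquad\text{whenever }|A|\le2n/3.
\end{equation}

Suppose first that $x\ge d^3$. If deleting a set of at most $n/3$ vertices leaves components of order at most $n/2$, then some union of these components has between $n/6$ and $2n/3$ vertices. By \eqref{eq:expand}, the deleted set has size at least $n/(6\lambda)$. This exceeds $q^{3/2}\sqrt n$, because $d^2\le x^{2/3}$. So Theorem~\ref{thm:tools}(iii) gives a $K_q$ minor.

Now let $x<d^3$, so that $\lambda^{12}\le d$. Put $\sigma=\lceil d\sqrt x\rceil$ and $L=\lceil40\lambda q\sigma/n\rceil$. We construct disjoint connected sets $T_1,\dots,T_q$, and sets $N_1,\dots,N_q$ of size $\sigma$, such that:
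\begin{itemize}
\item $|T_j|\le\lambda^4\sqrt x$, and each vertex of $N_j$ has a neighbour in $T_j$;
\item no vertex belongs to more than $L$ of the sets $N_j$;
\item $T_j$ is adjacent to at least $(j-1-q/8)/2$ of the sets $T_1,\dots,T_{j-1}$.
\end{itemize}
Contracting the sets $T_j$ then gives a minor with $q$ vertices and at least $q^2/8$ edges, as required. At step $j$, let $W=\bigcup_{i<j}T_i$. Then $|W|\le\omega:=\lambda^5d\sqrt x$.

\emph{A large set with short connections.} Let $X$ be a largest set disjoint from $W$ with $|X|\le2n/3$ and $|N(X)\setminus W|\le|X|/(2\lambda)$. By \eqref{eq:expand}, $|X|\le2\lambda\omega\le n/6$. So $Y=W\cup N[X]$ has size at most $3\lambda\omega$. For each nonempty $A\subseteq V(G)\setminus Y$ with $|A|\le n/2$, comparing $X$ with $X\cup A$ gives $|N(A)\setminus Y|>|A|/(2\lambda)$.

Let $B$ be the set of vertices outside $Y$ with at least $d/(8\lambda)$ neighbours outside $Y$. Property \ref{A2}, with $\beta=1/(4\lambda)$ and $s=\lceil12\lambda^2\omega\rceil$, gives
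\[|V(G)\setminus B|\le\lambda^8d\sqrt x\le n/2.\]
In $G-Y$, a ball around a vertex of $B$ exceeds $n/2$ vertices once its radius is $2+4\lambda\log(8\lambda x)\le\lambda^2/3$. Hence any two vertices of $B$ are joined in $G-W$ by a path with at most $\lambda^2$ vertices.

\emph{Choosing $N_j$.} Begin with $N_j=\varnothing$. Let $Y'$ consist of the current $N_j$ and the vertices that lie in $L$ earlier sets $N_i$. Then $|Y'|\le\sigma+q\sigma/L\le n/(20\lambda)$. By \ref{A2} with $\beta=1/(4\lambda)$ and $s=\lceil n/4\rceil$, some vertex of $B$ has at least $d/(8\lambda)$ neighbours outside $Y'$. Mark this vertex and add those neighbours to $N_j$, stopping as soon as $|N_j|=\sigma$. Repeating this completes $N_j$ with at most $10\lambda\sqrt x$ marked vertices.

\emph{Choosing $T_j$.} The number of $i<j$ with $|N_i\cap B|<\sigma/2$ is at most
\[\frac{2L|V(G)\setminus B|}{\sigma}\le2L\lambda^8\le2\lambda^8+\frac{160\lambda^9q}{\sqrt x}\le\frac q8.\]
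A set of $\lceil2\sqrt x\rceil$ independent uniformly random vertices of $B$ misses each other $N_i$ with probability at most $1/e$. Fix a choice that meets at least half of these $N_i$, and mark its vertices too. Join all marked vertices to one of them by paths in $G-W$ with at most $\lambda^2$ vertices. The union $T_j$ has at most $11\lambda^3\sqrt x\le\lambda^4\sqrt x$ vertices, and it is adjacent to $T_i$ whenever it meets $N_i$.
\end{proof}

\subsection{Linking through the minor}

A set $T\subseteq V(G)$ is \emph{linked} if any disjoint pairs in $T$ can be joined by disjoint paths with no internal vertex in $T$. A \emph{$T$-model} of a graph $M$ in $G$ is a family of disjoint nonempty sets $X_u$, $u\in V(M)$, such that:
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} $G[X_u]$ is connected, or each of its components meets $T$;
\item\label{B2} for $uv\in E(M)$, the sets $X_u$ and $X_v$ are adjacent, or both meet $T$.
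\end{enumerate}
The branch sets of an $M$ minor form a $T$-model for every $T$. A separation $(A,B)$ \emph{points to the model} if $X_u\subseteq B\setminus A$ for some $u$. The following lemma adapts an argument of Robertson and Seymour~\cite{RS13}, which was also used in~\cite{BT96}.

\begin{lemma}\label{lem:link}
Let $M$ be $12p$-connected, let $|T|\le p$, and fix a $T$-model of $M$ in $G$. Suppose that no separation $(A,B)$ with $T\subseteq A$ and order less than $|T|$ points to the model. Then $T$ is linked.
\end{lemma}

\begin{proof}
We use induction on $|G|$. Suppose first that some separation $(A,B)$ of order $|T|$ with $T\subsetneq A$ points to the model, and put $T'=A\cap B$. By Menger's theorem and the hypothesis, $G[A]$ contains $|T|$ disjoint paths from $T$ to $T'$. So it suffices to show that $T'$ is linked in the smaller graph $G[B]$.

All but at most $2p$ of the sets $X_u$ avoid $T\cup T'$. The corresponding vertices induce a connected subgraph of $M$, so these sets all lie in $B\setminus A$. Every vertex of $M$ has a neighbour in this subgraph, so by \ref{B2} every $X'_u=X_u\cap B$ is nonempty. A component of $G[X'_u]$ that avoids $T'$ is a component of $G[X_u]$ that avoids $T$, and by \ref{B1} it is all of $X_u$. It follows that the sets $X'_u$ form a $T'$-model in $G[B]$. If a separation $(A',B')$ of $G[B]$ with $T'\subseteq A'$ points to this model, then $(A\cup A',B')$ has the same order and points to the original model. So the induction hypothesis applies.

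Now suppose there is no such separation. If some $G[X_u]$ has an edge $xy$ that is not contained in $T$, contract it. The sets still form a $T$-model. A separation violating the hypothesis in $G/xy$ would lift to a separation $(A,B)$ of $G$ of order exactly $|T|$, pointing to the model, with $T\cup\{x,y\}\subseteq A$. This has been excluded. So $T$ is linked in $G/xy$ by induction, and hence in $G$.

We may therefore assume that every $X_u$ avoiding $T$ is a single vertex. These vertices form a set $S$ such that $G[S]$ is $11p$-connected. By Menger's theorem and the hypothesis, there are $|T|$ disjoint paths from $T$ to $S$, each meeting $S$ only at its end. Given pairs in $T$, delete the ends belonging to unpaired vertices, and join the other ends inside $G[S]$ using Theorem~\ref{thm:tools}(ii).
\end{proof}

\subsection{Choosing the anchor vertices}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
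Assume $\eps\le1/2$ and choose constants $1/K,\eta\ll\beta\ll1/C_1\ll\eps,1/C$. By Lemma~\ref{lem:exp} we may assume that $G$ is an $(\eps,d)$-expander with $n>Kd$ vertices. Put $p=\lceil4Cd\rceil$. By Lemma~\ref{lem:minor} and Theorem~\ref{thm:tools}(i), $G$ has a minor $M$ of connectivity at least $2C_1d\ge12p$. Fix its branch sets. If a separation $(A,B)$ of order less than $p$ points to this model, then all branch sets avoiding $A\cap B$ lie in $B\setminus A$.

For $Z\subseteq V(G)$, let $\rk(Z)$ be the least order of a separation $(A,B)$ with $Z\subseteq A$ that points to the model. If there is none of order less than $p$, put $\rk(Z)=p$. This is the rank function of a matroid, essentially the tangle matroid of Robertson and Seymour~\cite{RS10}. Indeed, $\rk$ is monotone, $\rk(\varnothing)=0$, and adding a vertex raises $\rk$ by at most one. The submodular inequality for $Z,Z'$ follows from monotonicity if either has rank $p$. Otherwise take witnesses $(A,B)$ and $(A',B')$. The separations $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$ have the same total order. Both point to the model, since some branch set lies in $(B\setminus A)\cap(B'\setminus A')$. By Lemma~\ref{lem:link}, every independent set is linked.

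We need two further facts.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} If $\rk(Z)<p$, then $|Z|\le2C_1d$.
\item\label{C2} If $|Z|\le2C_1d$, then some vertex outside $Z$ has at least $\beta d/2$ neighbours outside $Z$.
\end{enumerate}
For \ref{C1}, let $(A,B)$ be a witness. By \ref{A1} and the choice of $C_1$, a set of size between $C_1d$ and $2n/3$ has at least $p$ neighbours. As $|B\setminus A|\ge|M|-p\ge C_1d$, we get $|B\setminus A|>2n/3$. Then $|A\setminus B|<C_1d$, and $|Z|\le|A|\le2C_1d$. For \ref{C2}, apply \ref{A2} with $s=\lceil2C_1d/\beta\rceil$. This is allowed since $\rho(s)\ge\frac{\eps}{300}(\beta/(3C_1))^{1/40}\ge4\beta$.

\begin{claim}\label{cl:star}
If $T$ is independent and $|T|\le2Cd$, then some vertex $v$ satisfies $\rk(T\cup\{v\})=|T|+1$ and $\rk(T\cup N[v])>|T|+\eta d$.
\end{claim}

\begin{poc}
Suppose not. Let $Z_0$ be the closure of $T$ in the matroid. Then $\rk(T\cup N[v])\le\rk(T)+\eta d$ for every $v\notin Z_0$. Given $Z_i\supseteq Z_0$ of rank less than $p$, use \ref{C1} and \ref{C2} to find $v\notin Z_i$ with at least $\beta d/2$ neighbours outside $Z_i$. Put $Z_{i+1}=Z_i\cup N[v]$. By submodularity, $\rk(Z_{i+1})\le\rk(Z_i)+\eta d$. Since $\eta\ll\beta/C_1$, the rank stays below $p$ for $j=\lceil5C_1/\beta\rceil$ steps. But $|Z_j|\ge j\beta d/2>2C_1d$, contrary to \ref{C1}.
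\end{poc}

Let $|H|+e(H)\le Cd$ and $\Delta(H)\le\eta d$. For each $u\in V(H)$ in turn, we choose a star $S_u$ in $G$ with $\deg_H(u)$ leaves, keeping the stars disjoint and the union $T$ of their vertex sets independent. Throughout, $|T|\le|H|+2e(H)\le2Cd$. To choose $S_u$, take $v$ from Claim~\ref{cl:star} as its centre. By the exchange property, $T\cup\{v\}$ extends to an independent set by adding $\deg_H(u)$ new neighbours of $v$. These are the leaves.

For each edge $uu'$ of $H$, pair a leaf of $S_u$ with a leaf of $S_{u'}$, using each leaf once. The final set $T$ is linked, so the pairs can be joined by disjoint paths with no internal vertex in $T$. Together with the stars, they form an $H$-subdivision.
\end{proof}

\section{Concluding remarks}\label{sec:rmk}

\subsection{The hypotheses are needed}

In each of the next three examples, $H$ is bipartite with $t$ vertices and $t$ is large. Thus $\mu(H)=t-2$ by Lemma~\ref{lem:bip}.

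\emph{Separability is not enough.} The graph $H=K_{3,t-3}$ is $3$-degenerate and $o(1)$-separable, and it has treewidth $3$. With high probability, any three vertices of $G(n,4/5)$ have at most $(0.512+o(1))n$ common neighbours. In an $H$-subdivision, each vertex of the large class is a common neighbour of the small class or has a subdivided edge. So $n\ge2(t-3)-(0.512+o(1))n$, and $\dT(H)\ge(0.8/0.756-o(1))t>1.05t$.

\emph{Bounded degree is not enough.} Let $H$ have bounded degree and two sides of size $t/2$, with an edge between any two sets of size at least $t/100$ on opposite sides. A union of boundedly many random perfect matchings has this property. Deleting at most $2t/5$ vertices leaves a component that misses fewer than $t/100$ of the remaining vertices on each side, and so has more than $t/2$ vertices. Hence $H$ is not a minor of the complete join of $K_{\lfloor2t/5\rfloor}$ with any number of disjoint copies of $K_{\lfloor t/2\rfloor}$. This gives $\dT(H)\ge1.3t-O(1)$.

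\emph{Bounded average degree cannot replace degeneracy.} This example follows the random construction in~\cite{KLTWYY}. Let $s=\lceil\log^2t\rceil$, and let $H$ consist of $\lceil10t/s^2\rceil$ disjoint copies of $K_{s,s}$ and isolated vertices. It is $o(1)$-edge-separable and has $(10+o(1))t$ edges. With high probability, any two disjoint $s$-sets in $G(4t,1/2)$ have at most $0.55s^2$ edges between them. An $H$-subdivision would then need $4.5t$ subdividing vertices, so $\dT(H)\ge(2-o(1))t$.

\subsection{The extremal graphs}

Complete graphs and complete bipartite graphs do not suffice in the definition of $\mu$. Let $H$ have $t$ vertices and $(2+o(1))t$ edges, and consist of disjoint copies of $K_s$ and isolated vertices. Here $s$ is a large constant, and error terms vanish as $t\to\infty$ and then $s\to\infty$. Splitting each clique evenly shows that $K_{a,b}$ contains an $H$-subdivision once $a,b\ge(1/2+o(1))t$ and $a+b\ge(2+o(1))t$. So average degree $(1+o(1))t$ is enough in complete and complete bipartite hosts. On the other hand, a tripartite subdivision of $H$ has at least $(5/3-o(1))t$ vertices. Balanced complete tripartite hosts therefore give $\mu(H)\ge(10/9-o(1))t$.

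\subsection{Vertices of linear degree}

The example $K_{3,t-3}$ shows that Theorem~\ref{thm:main} does not extend to all graphs in a minor-closed family. It does extend to all trees, for which the recently proved Erd\H os--S\'os conjecture (see~\cite{RiS}) gives $\dT(H)=|H|-2$. Planar graphs contain no $K_{3,3}$, and Lemma~\ref{lem:four} holds for them whatever their degrees. However, both Lemma~\ref{lem:dense} and Theorem~\ref{thm:reduction} use that the maximum degree is sublinear, and we have not been able to remove this condition from Theorem~\ref{thm:planar}.

\begin{problem}
Does average degree $(3/2+o(1))t$ force a subdivision of every $t$-vertex planar graph, with no restriction on its degrees?
\end{problem}

\end{document}
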